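# Completeness of non-wellfounded linear logic is equivalent to the existence of $0^\sharp$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of $\mu\mathsf{MALL}^\infty$, the standard non-wellfounded proof system for propositional linear logic with least and greatest fixed points. Its provability problem is many-one equivalent to deciding whether a player with a $\Sigma^1_1$ winning condition has a winning strategy. The problem is $\Pi^1_2$-complete if and only if $0^\sharp$ exists, and it is $\Sigma^1_3$-complete if $V=L$. Validity in phase semantics is $\Pi^1_2$-complete outright, and the system is complete for this semantics if and only if $0^\sharp$ exists. There is a valid propositional sequent whose provability is independent of ZFC.

## 1. Introduction

### Previous results

How hard is infinitary reasoning about iteration and recursion in a substructural logic?

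Infinitary action logic, whose only recursive operation is Kleene star, is $\Pi^0_1$-complete [2, 20]. Pshenitsyn [21] showed that its extension with multiplexing is complete for level $\omega^\omega$ of the hyperarithmetical hierarchy. Reasoning from star-free hypotheses has the same complexity [13], and a full exponential gives $\Pi^1_1$-completeness [14].

Kleene star is the least fixed point $\mu X.\,1\oplus(A\otimes X)$, and later work treats arbitrary fixed points in multiplicative-additive linear logic. Das and Pshenitsyn [6] considered the systems in which fixed points are cut off at a computable ordinal $\alpha\ge\omega$. They proved completeness for level $\omega^{\alpha^\omega}$.

Without a cut-off there are two natural sets of sequents:

- **Prov**, the sequents provable in the non-wellfounded system $\mu\mathsf{MALL}^\infty$ of Baelde, Doumane and Saurin [1];
- **Val**, the sequents true in all phase models when $\mu$ and $\nu$ denote actual least and greatest fixed points.

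Das, De and Saurin proved that Prov is $\Pi^0_1$-hard [4], and then that it is $\Sigma^1_1$-hard [5]. To my knowledge, the latter was the best lower bound. Counting quantifiers gives the upper bound $\Sigma^1_3$, or $\Pi^1_2$ under analytic determinacy. I do not claim these upper bounds, or the soundness of the system, as new. Phase completeness theorems, for suitably adapted models, are known for the systems with explicit induction or ordinal branching [8, 9]. I know of none for $\mu\mathsf{MALL}^\infty$.

### New results

We work in ZFC. The classes $\Sigma^1_n$ and $\Pi^1_n$ are lightface, and reductions are computable many-one reductions.

Let $(A_e)_{e\in\omega}$ be a standard enumeration of the $\Sigma^1_1$ subsets of $2^\omega$. In the game $G(A)$, Adam and Eve alternately choose bits $x_0,x_1,\dots$, with Adam starting. Eve wins if $x\in A$. Put
$$\mathrm{Win}=\{e:\text{Eve has a winning strategy in }G(A_e)\}.$$

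**Theorem 1.** Prov is many-one equivalent to Win, and is $\Pi^1_2$-hard. Val contains Prov and is $\Pi^1_2$-complete.

**Theorem 2.** The following are equivalent.

1. $0^\sharp$ exists.
2. $\mu\mathsf{MALL}^\infty$ is complete, that is, $\mathrm{Prov}=\mathrm{Val}$.
3. Prov is $\Pi^1_2$.

If $V=L$, then Prov is $\Sigma^1_3$-complete.

**Theorem 3.** There is a sequent of which ZFC proves the following: it is valid, it has no proof in $L$, and it is provable if and only if $2^\omega\cap L$ is countable. If ZFC is consistent, the provability of this sequent is independent of ZFC.

In particular, Prov is not $\Sigma^1_2$. So no calculus with countable proofs, computable rules and an arithmetical condition on infinite branches has the same theorems as $\mu\mathsf{MALL}^\infty$.

Our sequents contain a single $\nu$, and a single $\mu$ that depends on it. Section 7 shows that without this alternation, completeness is a theorem of ZFC. It also shows that ordinal-branching proofs capture validity exactly from the ordinal $\delta^1_2$ onwards.

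### The main idea

An infinite branch of a proof is accepted if it carries a good thread. We want this condition to express an arbitrary $\Sigma^1_1$ property. Finkel [10] obtained the strength of analytic determinacy from nondeterministic counter automata, where each run has its own unbounded memory. A thread, however, has only finitely many states, and commutative logic cannot distinguish two occurrences of the same formula. A program therefore cannot name the occurrence that should act next.

We let the two players of the proof-search game select it. Prover proposes occurrences one at a time, and Denier has a prescribed number $d$ of vetoes. In a suitable ordering of the occurrences, Prover can ensure that the selected one has rank at most $d$, and Denier can ensure that it has rank at least $d$. A monotonicity property of linear orders (Lemma 6) shows that these one-sided guarantees suffice.

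The encoding also uses locked formulas, in the spirit of [21], and the additive zero test of [15].

## 2. Definitions and cited results

### Proofs

Formulas are built from literals $p,p^\perp$, variables $X$ and constants $1,\bot,0,\top$, using $\otimes$, ⅋, $\oplus$, $\&$ and the binders $\mu X$, $\nu X$. Variables do not count as literals. A sequent is a finite multiset of occurrences of closed formulas.

Fix a sequent $\Gamma$ and rename its bound variables apart. A *node* is a position in the syntax tree of one of its formulas. Let $A_X$ be the body of the binder of $X$. A node is *inside $X$* if it belongs to the subtree $A_X$.

As usual, we represent the formulas in a derivation of $\Gamma$ by nodes, reading each variable as the fixed-point formula that binds it. The rules are

$$\frac{}{\vdash p,p^\perp}\,(\mathrm{id})\qquad \frac{}{\vdash 1}\qquad \frac{}{\vdash\Delta,\top}\qquad \frac{\vdash\Delta}{\vdash\Delta,\bot}\qquad \frac{\vdash\Delta,B,C}{\vdash\Delta,B\,⅋\,C}$$

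$$\frac{\vdash\Delta,B\quad\vdash\Delta',C}{\vdash\Delta,\Delta',B\otimes C}\qquad \frac{\vdash\Delta,B_i}{\vdash\Delta,B_0\oplus B_1}\qquad \frac{\vdash\Delta,B\quad\vdash\Delta,C}{\vdash\Delta,B\,\&\,C}$$

$$\frac{\vdash\Delta,A_X}{\vdash\Delta,\sigma X.A_X}\,(\text{entry};\ \sigma\in\{\mu,\nu\})\qquad \frac{\vdash\Delta,A_X}{\vdash\Delta,X}\,(\text{return to }X).$$

A *thread* follows an occurrence upwards along a branch. It passes from a principal occurrence to one of its auxiliary occurrences, and from a context occurrence to its copy. A thread is *good* if, for some $\nu$-variable $X$, it eventually stays inside $X$ and returns to $X$ infinitely often. A *proof* is a possibly infinite derivation in which every infinite branch has a good thread.

This is the usual system. Indeed, if a thread is principal infinitely often, then it eventually stays inside the outermost variable to which it returns infinitely often. That variable denotes the least recurring formula of the thread in the subformula order. Adding cut or general identity axioms does not change provability [1, 3].

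In the *proof-search game* $\mathcal G(\Gamma)$, Prover chooses a rule instance concluding the current sequent, and Denier chooses a premise. A player who cannot move loses. Prover wins an infinite play if and only if it has a good thread. Proofs of $\Gamma$ are exactly Prover's winning strategies.

### Semantics

A phase space [11] is a commutative monoid $(M,\cdot,\varepsilon)$ with a subset $D$. For $F\subseteq M$, put $F^\perp=\{m:mF\subseteq D\}$. The *facts* are the sets with $F=F^{\perp\perp}$. They form a complete lattice whose meets are intersections.

A model assigns a fact to each atom $p$, and its orthogonal to $p^\perp$. The operations are
$$F\otimes H=(FH)^{\perp\perp},\quad F\,⅋\,H=(F^\perp H^\perp)^\perp,\quad F\oplus H=(F\cup H)^{\perp\perp},\quad F\,\&\,H=F\cap H,$$
$$1=\{\varepsilon\}^{\perp\perp},\qquad\bot=D,\qquad 0=\varnothing^{\perp\perp},\qquad\top=M.$$
The binders denote least and greatest fixed points in the lattice of all facts. We write $\|B\|_\rho$ for the value of $B$ when $\rho$ assigns facts to its free variables.

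A sequent $\vdash B_1,\dots,B_n$ is *true* if $\|B_1\|^\perp\cdots\|B_n\|^\perp\subseteq D$. It is *valid* if it is true in every model.

### Set theory

We use the following classical results. For (F4)–(F6), see [17].

- **(F1)** All the games $G(A_e)$ are determined if and only if $0^\sharp$ exists (Martin [16a], Harrington [12]).
- **(F2)** Borel games are determined (Martin [16b]).
- **(F3)** Let $K\subseteq2^\omega$. Suppose two players alternate, I playing finite binary strings and II playing single bits, and I wins when the concatenation lies in $K$. Then II has a winning strategy if and only if $K$ is countable (Davis [7]).
- **(F4)** Every $\Pi^1_1$ relation has a $\Pi^1_1$ uniformization. Every nonempty $\Pi^1_1$ set of reals has a $\Delta^1_2$ member (Novikov–Kondô–Addison).
- **(F5)** $\Pi^1_2$ statements with parameters in the smaller model are absolute between $L$ and $V$, and between $V$ and its forcing extensions (Shoenfield).
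- **(F6)** The set $2^\omega\cap L$ is $\Sigma^1_2$. If $V=L$, then $<_L$ orders $2^\omega$ in type $\omega_1$, and $\Sigma^1_2$ is closed under the quantifier $\forall y\le_L x$ (Gödel, Addison).

We also use a standard coding. Consider a game with integer moves, computable rules, and a $\Sigma^1_1$ winning condition for one player. It can be converted effectively into some $G(A_e)$, with that player as Eve, preserving the existence of winning strategies for each player. To do so, play the move $n$ as $1^n0$ while ignoring the opponent's bits. The first player to make an illegal or endless move loses.

This coding applies to $\mathcal G(\Gamma)$. Hence $\mathrm{Prov}\le_m\mathrm{Win}$, and Win is $\Sigma^1_3$ by its definition.

## 3. Countermodels and Denier's strategies

We show in ZFC that $\Gamma$ has a countermodel exactly when Denier has a winning strategy. The proof combines ordinal signatures, as in [18], with Okada's syntactic phase model [19].

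Fix an ordinal $\kappa>0$. A *labelled node* is a pair $(B,s)$, where $s$ assigns an ordinal below $\kappa$ to each $\nu$-variable that $B$ is inside. The formulas of $\Gamma$ have empty labels. We silently restrict labels to the appropriate domain.

The calculus $S_\kappa$ is a variant of the ordinal-branching systems of [6, 8]. It has the rules above, with labels inherited upwards and ignored by (id), except that the two rules for a $\nu$-variable become
$$\frac{\big(\vdash\Delta,(A_X,s[X:=\beta])\big)_{\beta<\kappa}}{\vdash\Delta,(\nu X.A_X,s)}\qquad\qquad
\frac{\big(\vdash\Delta,(A_X,s[X:=\beta])\big)_{\beta<s(X)}}{\vdash\Delta,(X,s)}.$$
Derivations in $S_\kappa$ must be well-founded.

**Proposition 4.** The following are equivalent.

- (a) $\Gamma$ is not valid.
- (b) $\Gamma$ is underivable in $S_\kappa$ for some $\kappa$.
- (c) Denier has a winning strategy in $\mathcal G(\Gamma)$.

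Moreover, if $\tau$ is such a strategy, then (b) holds for every $\kappa\ge\omega_1^\tau$, the least ordinal not computable in $\tau$.

*Proof.* **(a)⇒(b).** Take a countermodel and an infinite cardinal $\kappa>|M|$. For a monotone map $f$ on facts, define $f^\alpha=\bigcap_{\beta<\alpha}f(f^\beta)$. Then $f^\kappa$ is the greatest fixed point of $f$.

Given $(B,s)$, define $\rho$ by going through the binders above $B$ from the outside in. At the binder of $X$, let $f_X(F)=\|A_X\|_{\rho[X:=F]}$. Let $\rho(X)$ be the least fixed point of $f_X$ if $X$ is a $\mu$-variable, and $f_X^{s(X)}$ if it is a $\nu$-variable. Give $(B,s)$ the value $\|B\|_\rho$.

The rules without fixed points preserve truth, by ordinary phase soundness. The $\mu$-rules preserve values. In each $\nu$-rule, the value of the principal node is the intersection of the values of the auxiliary nodes. Truth of $\vdash\Delta,B$ says that a set depending only on $\Delta$ is contained in the value of $B$, so the $\nu$-rules preserve truth too. Thus $\Gamma$ is underivable.

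**(b)⇒(a).** Let $M$ be the monoid of finite multisets of labelled nodes, and let $D$ consist of those derivable in $S_\kappa$. Put
$$\Pr(B,s)=\{(B,s)\}^\perp=\{\Delta:\ \vdash\Delta,(B,s)\text{ is derivable}\}.$$
This is a fact. Interpret $p$ by $N_p^\perp$, where $N_p$ is the set of labelled nodes carrying the literal $p$. Define
$$U_X(s)=\begin{cases}\Pr(A_X,s)&\text{for a $\mu$-variable }X,\\ \bigcap_{\beta<s(X)}\Pr(A_X,s[X:=\beta])&\text{for a $\nu$-variable }X.\end{cases}$$
This depends only on the labels of $X$ and of the variables bound above it.

We claim that if $\rho(X)\subseteq U_X(s)$ for every $X$ that $B$ is inside, then $\|B\|_\rho\subseteq\Pr(B,s)$. We use induction on $B$.

- For $p$, use $(p,s)\in N_p$. For $p^\perp$, the rule (id) gives $(p^\perp,s)\in N_p^\perp$, and we take orthogonals.
- For a variable, the return rule gives $U_X(s)\subseteq\Pr(X,s)$.
- For $\otimes,\oplus,1,0$, the value is the biorthogonal of a set which, by the rules and the induction hypothesis, lies in the fact $\Pr(B,s)$. For $\&,\top,\bot$, the inclusion follows directly from the corresponding rule.
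- For $B_0\,⅋\,B_1$, the induction hypothesis gives $(B_i,s)\in\|B_i\|_\rho^\perp$. So $\vdash\Delta,(B_0,s),(B_1,s)$ is derivable for every $\Delta\in\|B_0\,⅋\,B_1\|_\rho$. Apply the ⅋-rule.
- For $\mu X.A_X$, put $F=\Pr(A_X,s)$. The induction hypothesis gives $\|A_X\|_{\rho[X:=F]}\subseteq F$. So the least fixed point is contained in $F$, and $F\subseteq\Pr(\mu X.A_X,s)$.
- For $\nu X.A_X$, let $F$ be its value. We show $F\subseteq\Pr(A_X,s[X:=\beta])$ by induction on $\beta<\kappa$. The statement for smaller ordinals says that $F\subseteq U_X(s[X:=\beta])$. The claim for $A_X$ then gives $F=\|A_X\|_{\rho[X:=F]}\subseteq\Pr(A_X,s[X:=\beta])$. Finally, apply the entry rule.

By the claim, each formula $B$ of $\Gamma$ belongs to $\|B\|^\perp$. If $\Gamma$ were true in this model, it would belong to $D$, contrary to (b).

**(b)⇒(c).** Denier maintains a labelling under which the current sequent is underivable. Whatever rule Prover chooses, its labelled version has an underivable premise, and Denier moves to it. So he is never stuck.

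Along a thread that stays inside a $\nu$-variable $X$, the label of $X$ decreases at every return to $X$ and is otherwise unchanged. Hence no thread is good.

**(c)⇒(b).** Let $\tau$ be a winning strategy, and let $\kappa\ge\omega_1^\tau$. For a $\nu$-variable $X$, consider the pairs $(\pi,o)$, where $\pi$ is a finite play following $\tau$ and $o$ is an occurrence of $A_X$ in its last sequent. Write $(\pi',o')\lhd_X(\pi,o)$ if $\pi'$ extends $\pi$ and a thread leads from $o$ to $o'$, staying inside $X$ and returning to $X$ at least once.

An infinite descending chain would give a play following $\tau$ with a good thread. So $\lhd_X$ is well-founded. It is computable in $\tau$, so its rank function $\mathrm{rk}_X$ takes values below $\kappa$.

Suppose that $\Gamma$ has an $S_\kappa$-derivation. We walk upwards in it so that erasing labels gives a play following $\tau$. At a rule other than a $\nu$-rule, take the premise chosen by $\tau$. There is one, because $\tau$ is winning. At a $\nu$-rule for $X$, the unlabelled step determines a pair $(\pi',o')$. Take the premise with $\beta=\mathrm{rk}_X(\pi',o')$.

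This premise exists. For an entry, we have $\beta<\kappa$. For a return, the current label $s(X)$ was set to $\mathrm{rk}_X(\pi,o)$ at the last entry or return to $X$ on this thread, and the thread has stayed inside $X$ since then. Hence $(\pi',o')\lhd_X(\pi,o)$, and $\beta<s(X)$.

The walk never ends, which contradicts well-foundedness. ∎

The two players cannot both have winning strategies, and "Denier has a winning strategy" is $\Sigma^1_2$. We conclude:

> **(∗)** $\mathrm{Prov}\subseteq\mathrm{Val}$, and Val is $\Pi^1_2$. A sequent is valid but unprovable exactly when its proof-search game is undetermined.

## 4. Linear orders built by insertion

An *insertion sequence* is a sequence $w$ of integers with $0\le w_n\le n$. It defines a linear order $\prec_w$ on $\omega$: start with $0$, and insert $n+1$ so that exactly $w_n$ of the elements $0,\dots,n$ lie below it. Every linear order on $\omega$ with greatest element $0$ arises in this way.

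The *rank* of an element at stage $n$ is the number of elements of $\{0,\dots,n\}$ below it. The *parent* of $n+1$ is the element of rank $w_n$ at stage $n$. Equivalently, it is the $\prec_w$-least element of $\{0,\dots,n\}$ above $n+1$. This makes $\omega$ a tree with root $0$.

**Lemma 5.** The order $\prec_w$ is ill-founded if and only if the parent tree has an infinite branch.

*Proof.* Each child lies below its parent, so an infinite branch is a descending sequence.

Conversely, let $I$ be the set of elements that begin an infinite descending sequence, and suppose $I\neq\varnothing$. Then $I$ is upward closed, contains $0$, and has no $\prec_w$-least element. Put $i_0=0$, and let $i_{t+1}$ be the numerically least element of $I$ with $i_{t+1}\prec_w i_t$. By minimality, $i_0<i_1<\cdots$.

If $j<i_{t+1}$ and $j\succ_w i_{t+1}$, then $j\in I$, so $j\succeq_w i_t$ by minimality. Thus $i_t$ is the parent of $i_{t+1}$. ∎

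**Lemma 6 (monotonicity).** Suppose $w_n\le w'_n$ for all $n$. If $\prec_w$ is a well-order, then so is $\prec_{w'}$.

*Proof.* Let $h_n$ be the isomorphism from $(\{0,\dots,n\},\prec_{w'})$ onto $(\{0,\dots,n\},\prec_w)$. Fix $i\le n$, and let $j$ be the common rank of $i$ and $h_n(i)$ at stage $n$ in their respective orders.

At the next stage, the rank of $i$ increases by one exactly if $w'_n\le j$. The rank of $h_n(i)$ increases by one exactly if $w_n\le j$. The first condition implies the second, so
$$h_{n+1}(i)\preceq_w h_n(i).$$

Since $\prec_w$ is a well-order, $h_n(i)$ has an eventual value $h(i)$. Every $h_n$ is strictly order-preserving, and hence so is $h$. Thus $\prec_{w'}$ embeds into $\prec_w$. ∎

We need the Kleene–Brouwer normal form in this notation.

**Lemma 7.** To each $e$ and each $x\in2^\omega$ one can assign an insertion sequence $d(x)$ such that:

- $d_n(x)$ is uniformly computable from $e$ and $x_0,\dots,x_n$;
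- $x\in A_e$ if and only if $\prec_{d(x)}$ is ill-founded.

*Proof.* There are nonempty trees $T_x\subseteq\omega^{<\omega}$ such that $x\in A_e$ exactly when $T_x$ is ill-founded, and such that $u\in T_x$ is decidable from $e$, $u$ and the first $|u|$ bits of $x$. Enumerate $\omega^{<\omega}$ computably and without repetition as $(u_i)$, with $|u_i|\le i$.

Order the indices $i$ with $u_i\in T_x$ by the Kleene–Brouwer order. Put all other indices below them, in their numerical order. This order has greatest element $0$, and it is ill-founded exactly when $T_x$ is. Let $d(x)$ be its insertion sequence. ∎

## 5. Every analytic game is a proof-search game

**Theorem 8.** From $e$ one can compute a sequent $\Gamma_e$ such that:

- Prover has a winning strategy in $\mathcal G(\Gamma_e)$ if and only if Eve has one in $G(A_e)$;
- Denier has a winning strategy in $\mathcal G(\Gamma_e)$ if and only if Adam has one in $G(A_e)$.

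Both assertions need proof, because the games may be undetermined.

### 5.1 The sequent

We use a counter program with a finite set $C$ of at least two counters, one of which is called $v$. All counters start at zero. Besides increments and conditional decrements, the program has binary choices made by Adam or Eve, and an instruction **call**. A call may lower $v$, but changes no other counter.

In round $n=0,1,\dots$, the program does the following.

1. It lets Adam choose $x_{2n}$ and then Eve choose $x_{2n+1}$, and records these bits.
2. It sets $v$ to $d_n(x)$ by a terminating deterministic computation.
3. It executes **call**.

Counter machines compute all computable functions, so such a program can be found effectively from $e$.

Take an atom for each counter, a *key* atom $k$, and four *message* atoms $a,b,r,z$. For a message $m$ and a set $S\subseteq C$, define
$$\begin{aligned}
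\langle m\rangle&=k\,⅋\,m,\\
E&=1\oplus\langle z\rangle,\\
[m]P&=k^\perp\otimes\big((m^\perp\otimes P)\oplus(z^\perp\otimes E)\big)\qquad(m\ne z),\\
Z_S&=\mu U.\Big(E\oplus\bigoplus_{c\in C\setminus S}(c^\perp\otimes U)\Big).
\end{aligned}$$
Informally, $\langle m\rangle$ sends the message $m$, and $[m]P$ sleeps until it receives $m$. The message $z$ erases a sleeper. The formula $Z_S$ tests that the counters in $S$ are zero.

The central formula $T$ is defined by
$$\begin{aligned}
R&=\langle b\rangle\oplus\langle r\rangle,\\
\mathit{Accept}&=[a]Y\;⅋\;([a]X\,⅋\,R),\\
\mathit{Veto}&=Z_{\{v\}}\oplus\Big(v^\perp\otimes\big(\,[b]\big([a]Y\,⅋\,R\big)\;⅋\;\langle a\rangle\big)\Big),\\
T&=\nu X.\big(Z_\varnothing\;\&\;\mu Y.(\mathit{Accept}\;\&\;\mathit{Veto})\big).
\end{aligned}$$

Translate the instruction at each program state $q$ into an expression $I_q$:

| Instruction at $q$ | $I_q$ |
|---|---|
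| increment $c$; go to $q'$ | $c\,⅋\,q'$ |
| if $c=0$, go to $q'$; otherwise decrement $c$ and go to $q''$ | $(Z_{\{c\}}\,\&\,q')\oplus(c^\perp\otimes q'')$ |
| Adam chooses $q'$ or $q''$ | $q'\,\&\,q''$ |
| Eve chooses $q'$ or $q''$ | $q'\oplus q''$ |
| **call**; go to $q'$ | $[r]q'\;⅋\;\langle a\rangle$ |

For a set $J$ of states, put $Q(q,J)=X_q$ if $q\in J$. Otherwise, let $Q(q,J)$ be $\mu X_q.I_q$ with each state name $q'$ in $I_q$ replaced by $Q(q',J\cup\{q\})$. This recursion terminates.

Let $Q=Q(q_0,\varnothing)$, where $q_0$ is the initial state. It is closed and contains no $\nu$. Every node standing for a state $q$ leads, by one entry or return, to a copy of $I_q$. Finally, renaming bound variables apart, put
$$\Gamma_e\ =\ \ \vdash[a]T,\;Q.$$

### 5.2 Prover must follow the intended rules

The sequent $\Gamma_e$ contains neither $\top$ nor $\bot$. Every $\otimes$ has a negative literal on the left and a non-literal on the right. Every other occurrence of a literal is a positive atom that is an argument of ⅋. The only $\nu$-variable is $X$.

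Call a move of Prover *dishonest* if it is a $\otimes$-rule whose left premise is not an instance of (id). All other moves are *honest*.

**Lemma 9.** After a dishonest move, Denier has a winning strategy.

*Proof.* Call a sequent *spoiled* if one of its members is a negative literal and it is not an instance of (id). The left premise of a dishonest move is spoiled, and Denier chooses it.

He can then keep the sequent spoiled:

- No rule without premises applies to a spoiled sequent.
- The premise of a ⅋-rule retains the negative literal and has at least three members.
- Every premise of a $\oplus$, $\&$, entry or return rule retains the negative literal and contains a non-literal.
- For a $\otimes$-rule, the left premise is spoiled unless it is an instance of (id). In that case, the right premise contains the old negative literal and a non-literal.

In particular, he may choose either premise of any $\&$-rule. He chooses $Z_\varnothing$ whenever the body of $T$ is principal. Since $Z_\varnothing$ is closed, each thread returns to $X$ at most once more. So no thread is good. ∎

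Say that Prover *fails* if she is stuck or moves dishonestly. After an honest $\otimes$-move, choosing the left premise lets Prover win at once. In the following description, Denier therefore chooses the right premise.

A *configuration* is a sequent consisting of counter atoms, *sleepers* $[m]P$, and one further formula, which is said to be *running*. The value of a counter is the number of copies of its atom. The sequent $\Gamma_e$ is a configuration in which $Q$ is running.

The atom $k$ is not a member of a configuration. So every honest move acts on the running formula. Unless Prover fails, the effects are as follows.

| Running formula | Effect |
|---|---|
| binder or variable | Its body runs. |
| $P\oplus P'$ | Prover chooses which runs. |
| $P\,\&\,P'$ | Denier chooses which runs. |
| $c\,⅋\,P$ | $c$ is incremented, and $P$ runs. |
| $[m]P'\,⅋\,P$ | The sleeper $[m]P'$ is added, and $P$ runs. |
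| $c^\perp\otimes P$ | If $c>0$, it is decremented and $P$ runs. Otherwise Prover fails. |
| $1$ | If nothing else is present, Prover wins. Otherwise she fails. |
| $\langle m\rangle$, $m\neq z$ | Prover chooses a sleeper $[m]P$. It is removed, and $P$ runs. |
| $\langle z\rangle$ | Prover chooses any sleeper. It is removed, and $E$ runs. |

To check the last two rows, note that $\langle m\rangle$ must first be replaced by $k,m$. The only honest continuation consumes $k$ to open a sleeper $[m']P$. Prover must then choose $m'^\perp\otimes P$ or $z^\perp\otimes E$. She can continue honestly only if the negative literal she has chosen matches the unique message atom $m$.

**Lemma 10.** Suppose $Z_S$ is running. If all counters in $S$ are zero, Prover can win in finitely many moves. Otherwise she fails after finitely many moves.

*Proof.* Each loop through $U$ removes one counter atom outside $S$. Once $E$ runs, each loop removes one sleeper. So Prover either fails or reaches $1$ after finitely many moves. She can remove all sleepers and all counter atoms outside $S$, but she can remove no atom in $S$. ∎

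### 5.3 What a call does

At the start of round $n$, the sleepers are $n+1$ *tokens*, numbered $0,\dots,n$. A token is *ready* if it has the form $[a]T$, $[a]X$ or $[a]Y$. It is *suspended* if it has the form $[b]\big([a]Y\,⅋\,R\big)$. Token $0$ is the initial $[a]T$. The numbers belong to our analysis of the play and are not part of the sequent.

A call adds the sleeper $[r]q'$ and runs $\langle a\rangle$. By the table, it proceeds as follows, unless Prover fails.

1. Prover wakes a ready token. We say that she *proposes* it. If it is $[a]T$ or $[a]X$, Denier may divert the play to $Z_\varnothing$. Unless he does so, $\mathit{Accept}\,\&\,\mathit{Veto}$ runs.
2. Suppose Denier chooses $\mathit{Veto}$. Prover either goes to $Z_{\{v\}}$ or decrements $v$. In the latter case the token becomes suspended, and step 1 is repeated.
3. Suppose Denier chooses $\mathit{Accept}$. The token becomes ready again, as $[a]Y$. A new ready token $[a]X$ is created. We number it $n+1$ and call it a *child* of the accepted token. Then $R$ runs.
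4. When $R$ runs, Prover has two options. She may wake a suspended token, which makes that token ready and runs $R$ again. Or she may wake $[r]q'$, which ends the call.

Neither loop can run forever. The first decreases $v$, and the second decreases the number of suspended tokens.

Order the tokens by inserting each new child immediately below its parent. Let $w_n$ be the rank, at stage $n$, of the token accepted in round $n$. Call a play *full* if it goes through all rounds. In a full play, the order on tokens is $\prec_w$, and their family tree is the parent tree of Section 4.

**Lemma 11.** Prover wins a full play if and only if $\prec_w$ is ill-founded.

*Proof.* A thread is good exactly when it returns to $X$ infinitely often. Threads starting in $Q$ never reach $X$.

Each token has its own thread, which follows it through proposals and suspensions, and continues into $[a]Y$ at an acceptance. This thread returns to $X$ at most once. It does so precisely when the token is not $0$ and is proposed for the first time.

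A thread can leave a token's own thread in only two ways. It can pass to the new child at an acceptance. Or it can enter a closed subformula without $\nu$, after which it never reaches $X$.

Hence a good thread passes from parent to child infinitely often, and gives an infinite branch of the family tree. Conversely, an infinite branch determines such a thread. Every token on the branch has a child and is therefore proposed, so this thread is good. Now apply Lemma 5. ∎

### 5.4 Two policies

We prescribe all moves of each player, except the choice of bits at Adam's and Eve's instructions.

**Prover's policy.** She moves honestly, applies (id) when possible, and takes the correct branch at conditional decrements. She wins true tests $Z_S$ as in Lemma 10. During a call:

- she proposes the lowest ready token;
- after a veto, she goes to $Z_{\{v\}}$ if $v=0$, and decrements $v$ otherwise;
- she wakes all suspended tokens before ending the call.

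**(P)** *If Prover follows her policy, she wins every play that is not full, and every full play with $x\in A_e$.*

The program is simulated correctly, and every test that Denier can enter is true. At the start of the call in round $n$, all $n+1$ tokens are ready and $v=d_n(x)\le n$. After $j\le d_n(x)$ vetoes, she proposes the token of rank $j$, and $v=d_n(x)-j$. If Denier vetoes when $v=0$, she wins by Lemma 10.

So either she wins in finitely many moves, or the play is full and $w_n\le d_n(x)$ for all $n$. In the second case, suppose $x\in A_e$. Then $\prec_{d(x)}$ is ill-founded, so $\prec_w$ is ill-founded by Lemma 6. She wins by Lemma 11.

**Denier's policy.** After a dishonest move he uses Lemma 9. Until then:

- he takes the right premise of every $\otimes$-rule;
- at $Z_{\{c\}}\,\&\,q'$, he chooses the test exactly when $c\ne0$;
- he never chooses $Z_\varnothing$;
- in round $n$, he vetoes a proposed token exactly when its rank is less than $d_n(x)$.

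**(D)** *If Denier follows his policy, he wins every play that is not full, and every full play with $x\notin A_e$.*

He wins whenever Prover fails. She fails if she takes the wrong branch at a conditional decrement, by the table and Lemma 10. Otherwise the program is simulated correctly.

The tokens vetoed during the call in round $n$ are distinct, since a suspended token cannot become ready before an acceptance. They all have rank below $d_n(x)$. So each veto is preceded in that call by fewer than $d_n(x)$ others, and $v>0$ when it is made. Prover therefore also fails if she chooses $Z_{\{v\}}$.

So either Prover fails, or the play is full and $w_n\ge d_n(x)$ for all $n$. In the second case, suppose $x\notin A_e$. Then $\prec_{d(x)}$ is a well-order, so $\prec_w$ is a well-order by Lemma 6. He wins by Lemma 11.

*Proof of Theorem 8.* A winning strategy for Eve, combined with Prover's policy, wins $\mathcal G(\Gamma_e)$ by (P). A winning strategy for Adam, combined with Denier's policy, wins by (D).

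Conversely, suppose Prover has a winning strategy. Eve runs it against Denier's policy, supplying Adam's bits at his instructions and copying the bits that Prover chooses at hers. By (D), every such simulated play is full and has $x\in A_e$. So Eve always obtains her next bit, and she wins.

Similarly, Adam can run a winning strategy of Denier against Prover's policy. By (P), every simulated play is full and has $x\notin A_e$. ∎

## 6. Proofs of the main theorems

By Theorem 8 and Proposition 4,
$$\Gamma_e\in\mathrm{Prov}\iff e\in\mathrm{Win},\qquad \Gamma_e\notin\mathrm{Val}\iff\text{Adam has a winning strategy in }G(A_e).\tag{$**$}$$
The remaining arguments concern analytic games and use standard methods of descriptive set theory.

### Proof of Theorem 1

Section 2 gives $\mathrm{Prov}\le_m\mathrm{Win}$, and (∗∗) gives the converse.

Let $H$ be a $\Pi^1_2$ set of integers. Write $n\in H\iff\forall y\in2^\omega\,\varphi(n,y)$, where $\varphi$ is $\Sigma^1_1$. Consider the game that Eve wins when $\varphi(n,y)$ holds for the sequence $y$ of Adam's bits.

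If $n\in H$, Eve wins every play. Otherwise, Adam wins by playing a counterexample. By (∗∗), this reduces $H$ to both Prov and Val. The remaining assertions are in (∗). ∎

### Countability

**Lemma 12.** From an index of a $\Sigma^1_2$ set $K\subseteq2^\omega$ one can compute a sequent that is provable if and only if $K$ is countable.

*Proof.* Write $K$ as the projection of a $\Pi^1_1$ relation. Uniformize this relation by (F4), and code pairs of reals as reals. This gives a $\Pi^1_1$ set $K'$ of the same cardinality as $K$. The construction is effective, since one can uniformize a universal relation once and for all.

In the game of (F3) for $K'$, player II has a $\Sigma^1_1$ winning condition. That player has a winning strategy exactly when $K$ is countable. Code this game as $G(A_e)$, with II as Eve, and take $\Gamma_e$. ∎

### Proof of Theorem 2

**(1)⇒(2).** By (F1) and the coding in Section 2, every proof-search game is determined. Apply (∗).

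**(2)⇒(3).** Val is $\Pi^1_2$.

**(3)⇒(1).** Suppose $0^\sharp$ does not exist. We show that Win is $\Sigma^1_2$-hard. It follows that Prov is not $\Pi^1_2$.

By (F1), fix a $\Sigma^1_1$ set $A$ such that $G(A)$ is undetermined. Let $d(x)$ be given by Lemma 7 for $A$. Let $H\subseteq\omega$ be $\Sigma^1_2$. There are linear orders $<_{n,y}$ on $\omega$, uniformly computable from $n$ and $y$, such that
$$n\in H\iff\exists y\ (<_{n,y}\text{ is a well-order}).$$
Define
$$A^{(n)}=A\cup\{x:\exists y\ (<_{n,y}\text{ embeds into }\prec_{d(x)})\}.$$
These sets are $\Sigma^1_1$, uniformly in $n$.

If $n\notin H$, every $<_{n,y}$ is ill-founded. Hence $A^{(n)}=A$, and Eve has no winning strategy in $G(A^{(n)})$.

If $n\in H$, let $\beta$ be the order type of some well-ordered $<_{n,y}$. The set
$$A'=\{x:\ \prec_{d(x)}\text{ is not a well-order of type less than }\beta\}$$
is Borel, because $\beta$ is countable. It satisfies $A\subseteq A'\subseteq A^{(n)}$. Adam has no winning strategy in $G(A')$, since such a strategy would win $G(A)$. By (F2), Eve has a winning strategy in $G(A')$, and it also wins $G(A^{(n)})$.

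Thus $H\le_m\mathrm{Win}$.

**The case $V=L$.** We know that Prov is $\Sigma^1_3$. Let $H$ be a $\Sigma^1_3$ set, and write $n\in H\iff\exists y\,\neg\psi(n,y)$, where $\psi$ is $\Sigma^1_2$. By (F6), the sets
$$K_n=\{x\in2^\omega:\forall y\le_Lx\ \psi(n,y)\}$$
are uniformly $\Sigma^1_2$. If $n\in H$, then $K_n$ is a proper initial segment of an order of type $\omega_1$, so it is countable. Otherwise $K_n=2^\omega$. Lemma 12 now reduces $H$ to Prov. ∎

### Proof of Theorem 3

Apply Lemma 12 to the $\Sigma^1_2$ definition of $2^\omega\cap L$, and call the resulting sequent $\Gamma^*$. ZFC proves that $\Gamma^*$ is provable exactly when $2^\omega\cap L$ is countable. This condition fails in $L$, and it holds after collapsing $\omega_1$ to $\omega$ by forcing. This gives the independence.

In the collapse extension, $\Gamma^*$ is provable and hence valid. By Proposition 4, validity is provably equivalent to a $\Pi^1_2$ statement. So $\Gamma^*$ is valid in the ground model, by (F5).

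Finally, being a proof is a $\Pi^1_2$ property of a real. By (F5), a proof of $\Gamma^*$ belonging to $L$ would be a proof in the sense of $L$. But $\Gamma^*$ is unprovable there. ∎

## 7. Two complements

The only $\mu$-subformula of $\Gamma_e$ with a free $\nu$-variable is $\mu Y.(\mathit{Accept}\,\&\,\mathit{Veto})$. This one alternation is necessary for incompleteness.

**Proposition 13.** Suppose no $\mu$-subformula of $\Gamma$ has a free $\nu$-variable. Then, in ZFC, $\Gamma$ is valid if and only if it is provable.

*Proof.* Consider a good thread, from a point after which it stays inside its witnessing variable $X$. Suppose it visits a $\mu$-subformula inside $X$, and take the maximal such subformula containing that position. Its free variables are $\mu$-variables. By maximality they are bound above $X$, so the thread never returns to them. The thread is therefore trapped in a subformula in which $X$ does not occur, a contradiction.

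So a thread is good exactly when it is principal infinitely often and is eventually never principal in a $\mu$-rule. A principal occurrence has at most two successors along a play. By König's lemma, a play has a good thread exactly when some occurrence starts, for every $n$, a finite thread that is principal $n$ times and never in a $\mu$-rule.

This condition is arithmetical in the play. Apply (F2) and (∗). ∎

The closure ordinal computed in [21] is $\omega^\omega$, and [6] treats computable branching ordinals. We can identify the branching ordinal needed to capture actual fixed points. Let $\delta^1_2$ be the least ordinal that is not the type of a $\Delta^1_2$ well-ordering of a subset of $\omega$.

**Proposition 14.** The calculus $S_\kappa$ derives exactly the valid sequents if and only if $\kappa\ge\delta^1_2$.

*Proof.* By Proposition 4, every $S_\kappa$ derives all valid sequents.

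If $\Gamma$ is invalid, Denier's winning strategies form a nonempty $\Pi^1_1$ set. By (F4), one of them, $\tau$, is $\Delta^1_2$. Then $\omega_1^\tau\le\delta^1_2$. By Proposition 4, $\Gamma$ is underivable in $S_\kappa$ for every $\kappa\ge\delta^1_2$.

If $\kappa<\delta^1_2$, take a $\Delta^1_2$ code $y$ for $\kappa$. Derivability in $S_\kappa$ is given by a positive inductive definition that is arithmetical in $y$. So it is $\Pi^1_1(y)$, and hence $\Delta^1_2$. It cannot coincide with the $\Pi^1_2$-complete set Val. ∎
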